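\documentclass[aps,amsmath,amssymb]{revtex4}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\grad}{\boldsymbol{\nabla}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\st}[1]{\mathring{#1}}

\begin{document}

\title{Two-point function for the Maxwell field in covariant gauges\\
in all Robertson-Walker spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct in position space a two-point function for the Maxwell field in
the generally covariant gauges, for every value of the gauge parameter, in
Robertson-Walker spaces of arbitrary scale factor, spatial curvature and
dimension $n\geq4$. It is obtained from the static function by explicit,
convergent series of integrals over conformal time. We prove that it has the
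canonical commutator, obeys the Ward identities and the microlocal Hadamard
condition, and is positive on gauge-invariant observables. For an infinite
family of flat spaces, including the radiation and dust universes, we also give
an elementary closed form.
\end{abstract}

\maketitle

\emph{-Introduction.}
The local theory of the quantum Maxwell field in curved spacetime (Hadamard
expansions, renormalization) is normally formulated with the covariant gauge
term $(\nabla\cdot A)^2/2\xi$. In Robertson-Walker (RW) spacetimes, however,
the corresponding two-point function is known only for very special scale
factors. Huguet and Renaud \cite{HR} could not solve the mode equations of this
gauge. They replaced it by the $W$-gauge, which contains the scale factor
explicitly, and obtained a two-point function in flat four-dimensional RW
spaces. Here we solve the problem in the covariant gauges themselves. The
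result, Eq.~(\ref{main}), holds for every smooth scale factor and every real
$\xi$, for flat, closed and open sections, in any dimension $n\geq4$. It
contains the function of \cite{HR} as a special case. When $n=4$, the sections
are flat and the scale factor is a positive integer power of the conformal
time, we also obtain an elementary expression, Eq.~(\ref{elem}), which for the
radiation era reduces to Eq.~(\ref{rad}).

In de Sitter space the covariant gauges are well understood \cite{AJ,FH,GP}.
For a general flat RW space, Glavan \cite{Glavan} reduced their quantization to
scalar mode equations and derived the subsidiary conditions that a two-point
function must satisfy. The closest explicit results are those of Domazet,
Glavan and Prokopec \cite{DGP} and of Ye and Zhang \cite{YZ}. The former treat
power-law inflation in any dimension, and obtain the modes for all $\xi$ and the
position space function for one special $\xi$. The latter obtain the modes and
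the stress tensor in the radiation and dust eras. Other recent propagators rely
on conformal invariance in four dimensions \cite{HQR}, on non-covariant gauges
in power-law inflation \cite{Glavan2}, or on a gauge term truncated at leading
adiabatic order \cite{DDP}. On general globally hyperbolic spacetimes one has
existence theorems \cite{FS,MS} and local parametrices for all $\xi$ \cite{FT},
but these do not display the function. To our knowledge, no position space
expression in a covariant gauge was available for a general scale factor, nor
even for the radiation era.

In \cite{HR} the Minkowskian Gupta-Bleuler (GB) field is carried to the RW space
by a Weyl rescaling, which does not preserve the Lorenz condition. We replace the
rescaling by a map that is local in space and integral in time. Its scalar
building block is classical: it is a transformation operator of Sturm-Liouville
theory \cite{Marchenko}, expanded in a Bremmer series \cite{Bremmer}. The state
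is selected by a deformation in the past, as in \cite{FNW,FS}. The new point is
that the whole coupled system for the potential is transformed by such
operators. They depend neither on the momentum nor on the spatial geometry, and
they involve no inverse Laplacian. The mode sums and their infrared divergences
are thus avoided altogether.

\emph{-A view of the problem.}
The metric is $a^2(\tau)(d\tau^2-d\Sigma^2)$, with $a$ smooth and positive on an
interval $(\tau_-,\tau_+)$ and $\Sigma=\mathbb{R}^{n-1}$, $S^{n-1}$ or
$H^{n-1}$. We write $A=\phi\,\dd\tau+\bA$, $\partial=\partial_\tau$ and
$\bE=\partial\bA-\grad\phi$. The operators $\grad$, $\dv$ and the Hodge
Laplacian $\Delta\leq0$ are those of $\Sigma$, and
$\curl^2:=\grad\dv-\Delta$. A prime always refers to the second point.

With the auxiliary field $B$ \cite{Nakanishi}, the Lagrangian is
$-\frac14F^2-B\,\nabla\cdot A+\frac\xi2B^2$. This form includes the Landau gauge
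$\xi=0$. Its density with respect to the static metric $d\tau^2-d\Sigma^2$ is
\begin{equation}\label{lag}
\frac p2\left(\bE^2-|\dd_\Sigma\bA|^2\right)
-B\left[\partial(q\phi)-q\dv\bA\right]+\frac w2B^2,
\qquad p=a^{n-4},\quad q=a^{n-2},\quad w=\xi a^n .
\end{equation}
The momenta conjugate to $(\phi,\bA)$ are $(-qB,p\bE)$, and the field equations
are
\begin{subequations}\label{eom}
\begin{align}
\dv(p\bE)+q\,\partial B&=0,\label{gauss}\\
\partial(p\bE)+p\curl^2\bA+q\grad B&=0,\label{ampere}\\
\partial(q\phi)-q\dv\bA&=wB.\label{gauge}
\end{align}
\end{subequations}
We shall only use that $p,q,w$ are real smooth functions of $\tau$ with $p,q>0$.
The two-parameter gauges of \cite{Glavan}, $q=a^{n-2-2\zeta}$ and
$w=\xi a^{n-4\zeta}$, are therefore covered too. The $W$-gauge is the case
$p=q=w=1$.

The first two equations imply the scalar equation
\begin{equation}\label{scalar}
\partial q\partial B=q\Delta B,
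\end{equation}
which is $\square B=0$ in the covariant gauges. Once $B$ is known,
(\ref{gauge}) turns them into a normally hyperbolic equation for $A$. Hence, as
usual \cite{BGP}, the Cauchy problem for the canonical variables is well posed
for smooth and for distributional data, propagation is causal, and the evolution
preserves the symplectic form.

We look for two-point functions of the pair $(A,B)$, with
$D_{\mu\nu'}=\langle A_\mu(x)A_\nu(x')\rangle$, which meet five requirements.

\noindent1) They are hermitian distributions solving (\ref{eom}) in each
argument.\\
2) Their antisymmetric part gives the canonical commutation relations at equal
times.\\
3) They satisfy the Hadamard condition in its microlocal form \cite{Rad,SV}.
That is, their wavefront set lies in the set $\mathcal{C}^+$ of all
$(x,k;x',-k')$, where $k$ and $k'$ are null covectors of positive frequency
related by the geodesic flow. This set is conformally invariant.\\
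4) They satisfy the Ward identities
\begin{equation}\label{ward}
\langle A_\mu(x)B(x')\rangle=\partial_\mu G(x,x'),\qquad
\langle B(x)B(x')\rangle=0,
\end{equation}
where the ghost function $G$ fulfills 1)--3) for the equation (\ref{scalar}). In
the covariant gauges this gives $\nabla^{\nu'}D_{\mu\nu'}=\xi\,\partial_\mu G$.\\
5) They are positive on gauge-invariant observables: $D(\bar J,J)\geq0$ for every
smooth, compactly supported, conserved current density $J$.

Two solutions of 1)--3) differ by a smooth function. Indeed, their difference is
symmetric by 1) and 2), while $\mathcal{C}^+$ is disjoint from its transpose.

It is enough to solve the problem under the assumption
\begin{equation}\label{past}
p=q=w=1\quad\text{for}\quad-\infty<\tau\leq\tau_0 .
\end{equation}
To see this, choose $\tau_0<\tau_1$ in $(\tau_-,\tau_+)$, as early as one wishes,
and modify $p,q,w$ smoothly before $\tau_1$ so that (\ref{past}) holds, keeping
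$p,q>0$. For $n=4$ we leave $p=1$ untouched. A solution of the modified problem
solves the original one for $\tau,\tau'>\tau_1$. We extend it to earlier times
with the original equations, which preserves 1), 2) and (\ref{ward}).

For 3), repeat the construction with any $\tilde\tau_1<\tau_1$. The difference
of the two results is smooth after $\tau_1$. Since it solves the field equations,
it is smooth after $\tilde\tau_1$. The same argument applies to $G$.

For 5), let $\mathcal{M}$ be the Maxwell operator and $C$ the retarded solution
of (\ref{eom}) with source $J$. Its $B$ field vanishes because $J$ is conserved,
so $\mathcal{M}C=J$. Let $\theta(\tau)$ be a smooth function equal to $1$ until
some time later than $\tau_1$ and than the support of $J$, and equal to $0$ near
$\tau_+$. Then $\tilde J=J-\mathcal{M}(\theta C)$ is conserved and compactly
supported in $\tau>\tau_1$. By (\ref{gauss}) and (\ref{ampere}),
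$A(J-\tilde J)$ is a smeared $B$ field. By (\ref{ward}), $D(\bar J,J)$ is
therefore unchanged when $J$ is replaced by $\tilde J$, and 5) follows.

\emph{-The static function.}
We mark with a circle the fields for $p=q=w=1$ on $\mathbb{R}\times\Sigma$. They
satisfy $\st B=\partial\st\phi-\dv\st\bA$, and $\partial^2=\Delta$ on each of
them. Set $t=\tau-\tau'$ and $\omega=\sqrt{-\Delta}$. Let $U$ and $U_{ij'}$ be
the kernels of $e^{-i\omega t}/2\omega$ on the functions and on the one-forms of
$\Sigma$. The standard static function is
\begin{equation}\label{static}
\st D_{00'}=-U,\qquad \st D_{0j'}=\st D_{i0'}=0,\qquad \st D_{ij'}=U_{ij'} .
\end{equation}
For flat sections $U_{ij'}=\delta_{ij}U$, and
\begin{equation}\label{U}
U=\frac{\Gamma(\frac n2-1)}{4\pi^{n/2}}\,y^{1-n/2},\qquad
y=r^2-(t-i0)^2,\qquad r=|\bx-\bx'| .
\end{equation}
For $n=4$ this $\st D$ is the function of \cite{HR}.

Requirements 1) and 2) are immediate. Up to a smooth kernel, $\st D$ contains
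only positive frequencies, so its wavefront set is disjoint from that of its
transpose. It is then the positive frequency half of the wavefront set of the
commutator, which is 3). Since $\Delta$ commutes with $\grad$, one has
$\nabla^{j'}U_{ij'}=-\nabla_iU$, which gives 4) with $G=U$. On a conserved
current the temporal and longitudinal contributions cancel, and the transverse
one is positive, which is 5).

The point $\omega=0$ needs care in two cases. On the sphere we replace
$e^{-i\omega t}/2\omega$ by $-it/2$ on the constant functions. This preserves
1)--4). It also preserves 5), because a compactly supported conserved current has
zero total charge.

On $H^{n-1}$ one has $\omega\geq(n-2)/2$ on functions and $\omega\geq(n-4)/2$ on
transverse one-forms \cite{CH}, so only $H^3$ is concerned. There the transverse
part of $U_{ij'}$ is $\int_0^\infty d\omega\,\Pi_\omega e^{-i\omega t}/2\omega$,
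where the spectral density $\Pi_\omega$ is a positive smooth kernel, smooth in
$\omega\geq0$ \cite{CH}. We subtract $\Pi_0/2\omega$ from the integrand for
$\omega<1$. For a test field $X$ one has
$\Pi_\omega(\curl\bar X,\curl X)=\omega^2\Pi_\omega(\bar X,X)$, so the
Cauchy-Schwarz inequality shows that $\Pi_0$ is curl-free. Thus $\Pi_0$ is
symmetric and is a static, divergence-free gradient in each argument. The
subtraction therefore affects none of 1)--5).

\emph{-Lesson from the scalar equation.}
From now on we assume (\ref{past}). Suppose that an operator $S_q$, acting on the
time variable only, obeys $\partial q\partial S_q=qS_q\partial^2$. (Products of
operators are compositions, and functions act by multiplication.) Then $S_q$ maps
solutions of $\partial^2\psi=\Delta\psi$ to solutions of (\ref{scalar}), whatever
$\Sigma$ is. We now construct $S_q$, together with three other operators needed
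for the potential.

Let $\mathcal{V}$ be the space of operators $P=(c,K)$ of the form
\begin{equation}\label{volterra}
(P\psi)(\tau)=c(\tau)\psi(\tau)
+\int_0^\infty d\sigma\,K(\tau,\sigma)\,\psi(\tau-2\sigma).
\end{equation}
Here $c$ and $K$ are real and smooth for $\sigma\geq0$, $c=0$ for
$\tau\leq\tau_0$, and $K=0$ for $\tau-\sigma\leq\tau_0$. The integral has a
finite range. The transpose of $P$ maps test functions to test functions, so $P$
acts on all distributions.

Acting on either time argument, $P$ \emph{preserves the property of having
wavefront set in} $\mathcal{C}^+$. Indeed, its integral kernel in the variables
$(\tau,s)$ is a combination of $\delta(\tau-s)$ and of the step function of
$\tau-s$, with smooth coefficients. Its wavefront set is thus conormal to
$\tau=s$. By Theorems 8.2.9 and 8.2.13 of \cite{Hormander} (wavefront sets of
tensor products and of the action of kernels), $P$ can displace a singularity
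only if the $\dd\tau$ component of its covector vanishes. This never happens on
$\mathcal{C}^+$.

For $\epsilon=0,\pm1$ and $P\in\mathcal{V}$, define
\begin{equation}\label{I}
(I_\epsilon P)\psi(\tau)=\int_{\tau_0}^\tau ds\,
\big[P\psi\big(\cdot+\epsilon(\tau-s)\big)\big](s),
\qquad\text{so that}\qquad
\partial(I_\epsilon P)=P+\epsilon\,(I_\epsilon P)\partial .
\end{equation}
In particular $I_0$ is the ordinary primitive. A change of variables gives
\begin{equation}\label{Ikernel}
\begin{aligned}
I_+(c,K)&=\Big(\int_{\tau_0}^\tau ds\,c(s),\ \int_{\tau_0}^\tau ds\,K(s,\sigma)\Big),\\
I_\epsilon(c,K)&=\Big(0,\ \kappa\,c(\tau-\kappa\sigma)
+\kappa\int_0^\sigma d\rho\,K(\tau-\kappa\sigma+\kappa\rho,\rho)\Big)
\quad\text{for }\epsilon=0,-1,
\end{aligned}
\end{equation}
where $\kappa=2/(1-\epsilon)$. The three maps therefore preserve $\mathcal{V}$.

Set $\gamma=\dot q/2q$, the dot denoting $d/d\tau$. For $n=4$ and $\tau>\tau_1$
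this is the conformal Hubble rate. Given $Z_\pm\in\mathcal{V}$, consider the
system
\begin{equation}\label{system}
X_\pm=I_\pm(\gamma X_\mp+Z_\pm)
\end{equation}
and its iterative solution
\begin{equation}\label{series}
X_\pm=I_\pm Z_\pm+I_\pm\gamma I_\mp Z_\mp
+I_\pm\gamma I_\mp\gamma I_\pm Z_\pm+\cdots,
\end{equation}
in which each $I$ acts on everything to its right.

These series converge to elements of $\mathcal{V}$, with no smallness assumption.
After the two innermost integrations one has $c=0$. By (\ref{Ikernel}), each
further step integrates $\gamma K$ over a subinterval of $[\tau_0,\tau]$ in its
first variable. The kernel of the $m$-th term is thus bounded, locally uniformly,
by a constant times
\begin{equation}\label{bound}
\frac1{(m-2)!}\Big(\int_{\tau_0}^\tau|\gamma|\Big)^{m-2}.
\end{equation}
The maps (\ref{Ikernel}) commute with differentiation of $(c,K)$ in $\tau$. Hence
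$j$ such derivatives of the $m$-th term produce at most $m^j$ terms of the same
kind, and all the $\tau$-derivatives converge as well. Finally, the kernels
$K_\pm$ of $X_\pm$ satisfy
$(\partial_\tau+\partial_\sigma)K_-=\gamma K_++\text{smooth}$ and
$K_+=\int_{\tau_0}^\tau\gamma K_-+\text{smooth}$. Smoothness in $\sigma$ follows
by induction on the number of $\sigma$-derivatives. By (\ref{I}), the sums obey
\begin{equation}\label{dX}
\partial X_\pm=\gamma X_\mp+Z_\pm\pm X_\pm\partial .
\end{equation}

Take first $Z_+=0$, $Z_-=\gamma$, and set $S_q=q^{-1/2}(1+X_++X_-)$. Then
$S_q-1\in\mathcal{V}$ and, explicitly,
\begin{equation}\label{S}
(S_q\psi)(\tau)=\frac1{\sqrt{q(\tau)}}\sum_{m\geq0}\
\int\limits_{\tau_0<s_1<\dots<s_m<\tau}\!\!\!\!\!\! d^ms\;
\gamma(s_1)\cdots\gamma(s_m)\,
\psi\Big((-1)^m\tau-2\sum_{j=1}^m(-1)^js_j\Big).
\end{equation}
Equation (\ref{dX}) gives $q\partial S_q=q^{1/2}(1+X_+-X_-)\partial$. The change
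$q\to1/q$ reverses the sign of $\gamma$, and $X_+$ is even in $\gamma$ while
$X_-$ is odd. Consequently
\begin{equation}\label{dual}
q\,\partial S_q=S_{1/q}\,\partial,\qquad \partial S_{1/q}=qS_q\,\partial,
\end{equation}
and $\partial q\partial S_q=qS_q\partial^2$ as desired. The same formulas with
$p$ in place of $q$ define $S_p$ and $S_{1/p}$.

Next, we introduce the following elements of $\mathcal{V}$:
\begin{equation}\label{NLR}
N=I_0(qS_q-pS_p),\qquad
L=I_0(q^{-1}S_{1/q}-p^{-1}S_{1/p}),\qquad
R=I_0(wS_q-qS_p)-\frac qp\,N .
\end{equation}
Integrating (\ref{dual}) from $\tau_0$, one finds
\begin{equation}\label{NL}
N\partial=S_{1/q}-S_{1/p},\qquad L\partial=S_q-S_p .
\end{equation}

Lastly, take $Z_+=Z_-=\frac12q^{-1/2}R$ in (\ref{series}), and set
$Y=q^{-1/2}(X_++X_-)$. That is,
\begin{equation}\label{Y}
Y=\frac1{2\sqrt q}\sum_\pm
\left(I_\pm+I_\pm\gamma I_\mp+I_\pm\gamma I_\mp\gamma I_\pm+\cdots\right)
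\frac1{\sqrt q}\,R .
\end{equation}
With $V=q^{1/2}(X_+-X_-)$, Eq.~(\ref{dX}) gives $q\partial Y=R+V\partial$ and
$\partial V=qY\partial$. Hence
\begin{equation}\label{Yeq}
\partial q\partial Y-qY\partial^2=\partial R=wS_q-qS_p-\partial\,\frac qp\,N .
\end{equation}

\emph{-Quantization in the covariant gauges.}
Let $(\st A,\st B)$ be any solution of the static equations, and define
\begin{equation}\label{map}
\begin{gathered}
\phi=p^{-1}\big(S_{1/p}\st\phi+N\st B\big)+\partial\Lambda,\qquad
\bA=S_p\st\bA+\grad\Lambda,\qquad
B=S_q\st B,\\
\Lambda=L\st\phi+Y\st B .
\end{gathered}
\end{equation}
We claim that $(A,B)$ solves (\ref{eom}). By (\ref{dual}),
$p\bE=S_{1/p}\st\bE-N\grad\st B$. The static equations give
$\dv\st\bE=-\partial\st B$ and $\Delta\st B=\partial^2\st B$. Therefore, by
(\ref{NL}),
\begin{equation*}
\dv(p\bE)=-(S_{1/p}+N\partial)\,\partial\st B=-S_{1/q}\,\partial\st B
=-q\,\partial B,
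\end{equation*}
which is (\ref{gauss}). They also give
$\partial\st\bE=-\curl^2\st\bA-\grad\st B$, so that
\begin{equation*}
\partial(p\bE)=pS_p\,\partial\st\bE-(qS_q-pS_p)\grad\st B
=-p\curl^2\bA-q\grad B,
\end{equation*}
which is (\ref{ampere}). Finally, the definition of $L$ gives
$q\phi=S_{1/q}\st\phi+(\frac qpN+q\partial Y)\st B$. Using
$\dv\st\bA=\partial\st\phi-\st B$, we obtain
\begin{equation*}
\partial(q\phi)-q\dv\bA
=q\,(S_q-S_p-L\partial)\,\partial\st\phi
+\Big(\partial\,\frac qp\,N+qS_p+\partial q\partial Y-qY\partial^2\Big)\st B .
\end{equation*}
The first term vanishes by (\ref{NL}), and the second equals $wB$ by
(\ref{Yeq}). This is (\ref{gauge}), and the claim is proved.

The map (\ref{map}) is the identity for $\tau\leq\tau_0$. It thus preserves the
symplectic form, and every solution is in its range. In particular, for flat
sections and $\xi=1$, it turns the Minkowskian plane waves into the basis of
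modes sought in \cite{HR}.

Let us write it as $A=T\st A+\mathcal{N}\st B$, with
$T\st A=S_p\st\bA+\mathcal{E}\st\phi$ and
\begin{equation}\label{ENG}
\mathcal{E}_\mu=\delta^0_\mu\,p^{-1}S_{1/p}+\partial_\mu L,\qquad
\mathcal{N}_\mu=\delta^0_\mu\,p^{-1}N+\partial_\mu Y,\qquad
\mathcal{G}_\mu=\partial_\mu S_q .
\end{equation}
Since $\mathcal{E}_0=q^{-1}S_{1/q}$, Eqs.~(\ref{dual}) and (\ref{NL}) show that
\begin{equation}\label{Td}
T\,\dd\lambda=\dd S_q\lambda=\mathcal{G}\lambda
\end{equation}
for every scalar $\lambda$, whether or not it solves a wave equation.

We now apply the map to both arguments of the static function. By the static Ward
identities and (\ref{Td}), one has
$\langle T\st A(x)\,\st B(x')\rangle=(\mathcal{G}\otimes1)U$ and
$\langle\st B(x)\st B(x')\rangle=0$. We arrive at
\begin{equation}\label{main}
D_{\mu\nu'}=\delta_\mu^i\delta_\nu^j\,(S_p\otimes S_p)\,U_{ij'}
+\big(\mathcal{N}_\mu\otimes\mathcal{G}_\nu
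+\mathcal{G}_\mu\otimes\mathcal{N}_\nu
-\mathcal{E}_\mu\otimes\mathcal{E}_\nu\big)U,
\qquad G=(S_q\otimes S_q)U,
\end{equation}
where the left factors act on $x$ and the right ones on $x'$. The operators are
given by (\ref{S}), (\ref{NLR}), (\ref{Y}) and (\ref{ENG}). For flat sections,
(\ref{main}) consists only of time integrals and derivatives of the power
(\ref{U}).

Our main result is that \emph{the function (\ref{main}) meets the requirements
1)--5), for every scale factor, every real $\xi$, every $n\geq4$ and each of the
three spatial geometries.}

It is a well-defined distribution, with no infrared cutoff, because the operators
of $\mathcal{V}$ act on all distributions. Requirement 1) holds because the map
is real and sends solutions to solutions. Requirement 2) holds on a slice
$\tau<\tau_0$, where $D=\st D$, and hence on every slice because the evolution is
symplectic. Requirement 3) holds because derivatives, smooth factors and the
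operators of $\mathcal{V}$ all keep the wavefront set inside $\mathcal{C}^+$. The
same three arguments apply to $G$. For 4), we have
$\langle A(x)B(x')\rangle=(\mathcal{G}\otimes S_q)U=\dd G$ and
$\langle B(x)B(x')\rangle=0$.

For 5), the terms containing $\mathcal{G}$ are gradients and vanish on a
conserved current $J$. What remains is
\begin{equation*}
D(\bar J,J)=\st D\big(\overline{T^tJ},\,T^tJ\big),
\end{equation*}
where $T^t$ is the transpose of $T$. The current $T^tJ$ is smooth and compactly
supported. It is also conserved, since (\ref{Td}) gives
$\int T^tJ\cdot\dd\lambda=\int J\cdot\dd S_q\lambda=0$ for all $\lambda$. The
right-hand side is therefore non-negative, which completes the proof.

For flat sections, (\ref{map}) realizes the quantum field on the usual
Minkowskian GB Fock space. Since $B^{(+)}=S_q\st B^{(+)}$, the usual physical
states satisfy the covariant GB condition $B^{(+)}|\Psi\rangle=0$, and hence
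$\nabla\cdot A^{(+)}|\Psi\rangle=0$.

In four dimensions $S_p=S_{1/p}=1$, and (\ref{main}) takes the form
\begin{equation}\label{four}
D_{\mu\nu'}=\st D_{\mu\nu'}+\delta^0_\mu\,\partial_{\nu'}\alpha
+\delta^0_\nu\,\partial_\mu\alpha^\dagger+\partial_\mu\partial_{\nu'}\beta,
\end{equation}
where $\alpha^\dagger(x,x')=\overline{\alpha(x',x)}$ and
\begin{equation*}
\alpha=(N\otimes S_q-1\otimes L)U,\qquad
\beta=(Y\otimes S_q+S_q\otimes Y-L\otimes L)U .
\end{equation*}
Each added term is a gradient in at least one argument. On gauge-invariant
observables the state is thus exactly the conformal vacuum, for every $\xi$ and
every choice of the interpolation leading to (\ref{past}).

\emph{-Elementary expressions.}
Let now $n=4$, $\Sigma=\mathbb{R}^3$ and $a=\tau^b$ on $\tau>0$, with $b$ a
positive integer. Radiation is $b=1$ and dust is $b=2$. We have $p=1$,
$q=\tau^{2b}$ and $w=\xi q^2$. In this case no deformation is needed, and the
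series can be replaced by finite sums. Following \cite{Glavan,DGP}, we pair a
pure gauge mode with a mode that carries $B$. For $b=1,2$, modes of this kind
were found in \cite{YZ}.

The spherical Hankel solution of (\ref{scalar}) is
\begin{equation}\label{u}
u=\frac{e^{-ik\tau}}{\tau^b}\sum_{j=0}^{b-1}
\frac{(b-1+j)!}{j!\,(b-1-j)!}\,(2ik\tau)^{-j}.
\end{equation}
With $v=q\dot u$, it satisfies $\dot v=-k^2qu$ and $\im(u\bar v)=k$. For a real
function $h(\tau,k)$, set
\begin{equation}\label{chi}
f=\frac{q(1-\dot h)}{2k^2},\qquad
\chi=fu+\frac{hv}{k^2},\qquad
\varphi=\dot\chi-\frac v{k^2}=(\dot f-qh)u-\frac fq\,v ,
\end{equation}
and consider the two modes
\begin{equation*}
\Phi=(\dot u,\,i\bk u)\,e^{i\bk\cdot\bx}\ \text{ with }B=0,\qquad
\Psi=(\varphi,\,i\bk\chi)\,e^{i\bk\cdot\bx}\ \text{ with }B=u\,e^{i\bk\cdot\bx}.
\end{equation*}
The first is a pure gauge solution. The second has
$\bE=i\bk\,v\,e^{i\bk\cdot\bx}/k^2$, and so solves (\ref{gauss}) and
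(\ref{ampere}). In (\ref{gauge}), which reads $\partial(q\varphi)+k^2q\chi=wu$,
the terms in $v$ cancel and there remains
\begin{equation}\label{heq}
\partial(q\dot f)-2q\,\partial(qh)=(\xi-1)q^2 .
\end{equation}
Now $q\partial(q\tau^m)=(2b+m)\tau^{4b+m-1}$ and
$\partial q\partial q\partial\,\tau^m=m(2b+m-1)(4b+m-2)\tau^{4b+m-3}$. Comparing
powers of $k$, one sees that (\ref{heq}) is solved by
\begin{equation}\label{h}
h=\tau+(\xi+4b+1)\sum_{j=0}^b\frac{h_j\,\tau}{(k\tau)^{2j}},\qquad
h_0=-\frac1{4b+2},\qquad
h_{j+1}=\frac{(2j-1)(b-j)(4b-1-2j)}{2(2b-1-2j)}\,h_j .
\end{equation}
The denominators never vanish, and the recursion stops at $j=b$. One finds
$(h_0,h_1)=(-\frac16,\frac14)$ for radiation and
$(h_0,h_1,h_2)=(-\frac1{10},\frac7{30},\frac7{12})$ for dust.

We define
\begin{equation}\label{modesum}
D_{\mu\nu'}=\mathrm{Pf}\!\int\!\frac{d^3k}{(2\pi)^32k}
\Big[\delta_\mu^i\delta_\nu^j\Big(\delta_{ij}-\frac{k_ik_j}{k^2}\Big)
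e^{-ikt+i\bk\cdot(\bx-\bx')}
+\Psi_\mu(x)\bar\Phi_\nu(x')+\Phi_\mu(x)\bar\Psi_\nu(x')\Big],
\end{equation}
and similarly for the correlators involving $B$. The symbol Pf denotes
Hadamard's finite part at $k=0$. It is linear, commutes with derivatives in $x$
and $x'$, and leaves convergent integrals unchanged. Write
$[\![z]\!]=\mathrm{Pf}\!\int\!\frac{d^3k}{(2\pi)^32k}\,z\,e^{i\bk\cdot(\bx-\bx')}$.
Then $[\![e^{-ikt}]\!]=U$, and for $m\geq1$ the angular and radial integrations
give
\begin{equation}\label{Um}
U_m:=[\![(i/k)^me^{-ikt}]\!]=\frac{F_m(t+r)-F_m(t-r)}{8\pi^2r},\qquad
F_m(z)=\frac{z^{m-1}}{(m-1)!}\Big[\ln\big(i\mu(z-i0)\big)-\sum_{j=1}^{m-1}\frac1j\Big].
\end{equation}
Here $\mu>0$ is the arbitrary scale of the finite part, and
$\partial_tU_m=U_{m-1}$ with $U_0=U$.

The transverse term of (\ref{modesum}) is
$\delta_{ij}U+\partial_i\partial_{j'}U_2$. Using $\varphi=\dot\chi-v/k^2$, we
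find that (\ref{modesum}) has the form (\ref{four}), with
$\st D_{\mu\nu'}=-\eta_{\mu\nu}U$ and
\begin{equation}\label{elem}
\alpha=-U_1-[\![k^{-2}v\,\bar u']\!],\qquad
\beta=U_2+[\![\chi\bar u'+u\bar\chi']\!],\qquad
G=[\![u\bar u']\!] .
\end{equation}
By (\ref{u}), (\ref{chi}) and (\ref{h}), each bracket is a finite sum of the
$U_m$, whose coefficients are Laurent polynomials in $\tau$ and $\tau'$.
\emph{For every positive integer $b$ and every $\xi$, this function contains only
rational functions and logarithms of $\tau,\tau',r$, and it meets the
requirements 1)--5).}

Indeed, 1) and (\ref{ward}) hold for each $\bk$. For 2), write the longitudinal
parts of $\bA$ and $\bE$ as $\grad A_L$ and $\grad E_L$. At equal times and fixed
$\bk$, the commutator of two of the scalars $\phi,A_L,B,E_L$, say $P$ and $Q$, is
$\frac ik\im(P_\Psi\bar Q_\Phi+P_\Phi\bar Q_\Psi)$, where the subscripts denote
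their amplitudes in the two modes. This gives $[\phi,-qB]=i$ and
$[A_L,E_L]=i/k^2$. It gives $[\phi,A_L]=0$, because
$\im(\varphi\bar u+\dot u\bar\chi)=0$ by (\ref{chi}). In the remaining cases the
expression inside $\im$ is real. Together with the transverse modes, these are
the canonical relations, whose Fourier transforms are regular at $k=0$ and so are
unaffected by Pf. The commutator of $G$ is canonical because $\im(u\bar v)=k$.

For 3), each $U_m$ solves the flat wave equation and $\partial_t^mU_m=U$. Since
$\partial_t$ is elliptic on null covectors, $U_m$ and $U$ have the same wavefront
set. Finally, 5) follows from the form (\ref{four}).

Let us carry out the sums for the radiation era. There $u=e^{-ik\tau}/\tau$,
$v=-(1+ik\tau)e^{-ik\tau}$ and
\begin{equation*}
\frac\chi u=-\frac{i\tau^3}k-\frac{\tau^2}{k^2}
+(\xi+5)\Big(\frac{i\tau^3}{6k}+\frac{\tau^2}{4k^2}
-\frac{i\tau}{4k^3}-\frac1{8k^4}\Big),
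\end{equation*}
which agrees, up to normalization, with Eq.~(15) of \cite{YZ}. Set
$\ell=U_2-tU_1=[\ln(\mu^2y)-2]/8\pi^2$. Then (\ref{elem}) gives
$G=U/\tau\tau'$, $\alpha=-\ell/\tau'$ and
\begin{equation*}
\tau\tau'\beta=(\tau^2+\tau\tau'+\tau'^2)\,\ell
+(\xi+5)\Big[\frac{\tau^3-\tau'^3}6U_1-\frac{\tau^2+\tau'^2}4U_2
+\frac t4U_3-\frac14U_4\Big].
\end{equation*}
On inserting (\ref{Um}), the terms in $r^{-1}\ln\frac{t+r}{t-r}$ cancel, and the
square bracket becomes
\begin{equation*}
-\Big(\frac{\tau\tau'}2+\frac{r^2+3t^2}{24}\Big)\ell-\frac{t^2}{32\pi^2}
+\frac{5(r^2+3t^2)}{576\pi^2}.
\end{equation*}
The last term contributes to $\beta$ a smooth, real, symmetric solution of
(\ref{scalar}), so it can be dropped without affecting 1)--5). For $a=\tau$ and
any $\xi$ we are left with
\begin{multline}\label{rad}
D_{\mu\nu'}=-\frac{\eta_{\mu\nu}}{4\pi^2y}
-\delta^0_\mu\,\partial_{\nu'}\frac\ell{\tau'}
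-\delta^0_\nu\,\partial_\mu\frac\ell\tau\\
-\partial_\mu\partial_{\nu'}\left\{\frac1{\tau\tau'}
\left[\frac{y\,\ell}4+(\xi-1)\Big(\frac{\tau\tau'}2+\frac{r^2+3t^2}{24}\Big)\ell
+(\xi+5)\frac{t^2}{32\pi^2}\right]\right\}.
\end{multline}
The first term is the function of \cite{HR}. The others are singular on the light
cone, even for $\xi=1$. They supply the subleading singularities of the Hadamard
form in Feynman gauge, which the $W$-gauge function does not contain.

Two limits of these results should be kept in mind. For a general scale factor,
the kernels in (\ref{main}) are series of iterated integrals, converging at the
rate (\ref{bound}), and we do not claim that they sum to known functions. Also,
(\ref{main}) depends on the interpolation leading to (\ref{past}), through a
smooth term. In four dimensions this term is invisible to gauge-invariant
observables. In higher dimensions, where there is no conformal vacuum, it is a
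choice of physical state.

\end{document}
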